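# Parallel Tempering in Sublinear Time: The Optimal Trade-off between Replicas and Relaxation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Replica exchange Monte Carlo is analyzed rigorously for Machta's double well landscape, with barrier parameter $K$ and asymmetry $H$. With the usual ladder of temperatures, nearly degenerate wells take of order $K$ sweeps to equilibrate. We show that a pyramid of $R=K^\alpha$ replicas, $\alpha>1/2$, with more replicas at higher temperatures, has an autocorrelation time of order $K/\ln^2K$. It equilibrates from any initial state in of order $K/\ln K$ sweeps. No network of randomly timed pair exchanges improves either order, and the optimal autocorrelation time is found with its exact prefactor as a function of $R$ and $H$. The standard ladder is also solved asymptotically. Its autocorrelation time is linear in $K$ for every fixed $H$, so the ballistic $\sqrt K$ law proposed for asymmetric wells does not hold. The main tool is an asymptotically exact reduction of the many-replica dynamics to a one-replica problem.

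## I. INTRODUCTION

Parallel tempering, or replica exchange Monte Carlo [1–3], is a standard method for sampling rough free energy landscapes. Copies of a system are simulated at a range of temperatures and occasionally trade places. A cold copy that is trapped in one well can then travel to a high temperature, where it forgets that well.

Machta [4] studied this mechanism in a double well model with barrier parameter $K$ and asymmetry $H$. A random walk argument gave an optimal number of replicas of order $\sqrt K$, and an equilibration time of order $K$ for degenerate wells. For strongly asymmetric wells a ballistic time of order $\sqrt K$ was predicted, and this was restated in Ref. [5]. The simulations in Ref. [4] gave exponents 0.76 and 0.83 rather than $1/2$, which was tentatively attributed to a crossover.

To our knowledge, later work on replica exchange has changed the linear law only by constant factors. The optimal temperature spacing corresponds to an acceptance probability of 0.234 [6]. Non-reversible exchange schedules [7] have a mixing bound proportional to the number of temperatures times the communication barrier [8], which here is again at least of order $K$. At optimal tuning they gain a factor of about 1.42 [9]. These analyses assume that the motion of a replica does not depend on its well, which excludes $H>0$. General spectral gap bounds [10–12] allow unequal wells but do not determine the scaling.

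In this paper we go below the linear law and determine how far below it one can go. Let $\beta_c$ and $\beta_0$ be the smallest and largest inverse temperatures, let $R$ be the number of replicas, and define

$$L=(\beta_0-\beta_c)\sqrt{K+H/2},\qquad \delta=\tfrac12(\beta_0-\beta_c)^2H,\qquad G=\ln(R/L).$$

Let $W(h)={\rm Erfc}(h/2)$ and $D=\max_h h^2W(h)\approx0.663$. The maximum is at $h_*\approx1.68$, the spacing found in Ref. [4]. We allow any temperatures and any network of exchanges in which each replica makes no more attempts per sweep than in Ref. [4]. Our main result is that the smallest exponential autocorrelation time attainable with at most $R$ replicas is

$$\tau_{\min}=[1+o(1)]\,\frac{4L^2}{D\,s^2},\qquad s=s(G,\delta)=\begin{cases}G+\delta,&\delta\le G,\\ 2\sqrt{G\delta},&\delta\ge G.\end{cases}\tag{1}$$

This holds as $L\to\infty$ with

$$\delta\le L,\qquad \ln[(2+\delta)\ln L]\ll G\ll L,\tag{2}$$

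where $\ll$ means that the ratio tends to zero. For fixed $H$ and $R=K^\alpha$ with $\alpha>1/2$, Eq. (1) is of order $K/\ln^2K$. We also show that the optimal equilibration time from the worst initial state is then of order $K/\ln K$.

Our second result concerns the standard ladder of $R=n+1$ evenly spaced inverse temperatures. For $n\gg1+\delta$,

$$\tau=\frac{n^2}{W(L/n)\,\Lambda(\delta)}\left[1+O\!\left(\frac{1+\delta}{n}\right)\right],\tag{3}$$

where $\Lambda(\delta)$ is the eigenvalue defined in Eq. (17). Thus a fixed asymmetry changes the prefactor of the linear law but not its exponent.

Both results rest on a reduction to one replica. When the well weights and exchange rates are uniform, exact reductions are known from Aldous' spectral gap theorem [13,14] and its version with reservoirs [15]. Ours allows any number of wells with temperature dependent weights. It combines a martingale decomposition, as in Ref. [16], with a level-by-level elimination in the spirit of Ref. [13]. Several replicas per temperature are used in multiplexed replica exchange [17], and a variance weighting like ours appears in the fast exchange theory of Ref. [18]. Our lower bounds adapt the exponential weights of Brooks [19] and Davies [20].

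Section II defines the dynamics and derives the reduction. Section III treats the double well. Section IV considers many wells and a level crossing, and Sec. V discusses the results.

## II. REPLICA EXCHANGE MONTE CARLO ON A NETWORK

### A. Dynamics

Consider a landscape with finitely many wells, and let $u=(\beta-\beta_c)/(\beta_0-\beta_c)$. A *network* consists of $R$ slots, each holding one replica. Slot $i$ has a fixed temperature $u_i\in[0,1]$, and at least one slot has $u_i=1$. Slots $i$ and $j$ attempt exchanges at the times of a Poisson process of rate $w_{ij}=w_{ji}$. An attempt is accepted with probability

$$p_{\rm swap}=\min\big[1,e^{(\beta-\beta')(E-E')}\big].\tag{4}$$

Time is measured in sweeps, and we require

$$\sum_j w_{ij}\le2\quad\text{for every } i.\tag{5}$$

The ladder of Ref. [4] has $w_{ij}=1$ between neighbors. Making its attempts in discrete time, $R-1$ per sweep, changes the decay time of the slowest mode only by $O(1/R)$.

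We keep the dynamical assumptions of Ref. [4]. Before each attempt, both energies are redrawn from equilibrium within the current wells. A slot at $u=0$ also redraws its well, and no other slot does. The wells $\sigma_i$ of the slots with $u_i>0$ then form a Markov process, reversible with respect to the product of the equilibrium well distributions. Averages in this product measure are written $\mathbf E$.

Let $C_{ij}(a,b)$ be the equilibrium probability that $\sigma_i=a$, $\sigma_j=b$ and an attempt is accepted. By detailed balance it is symmetric in $a$ and $b$. The exponential autocorrelation time is the inverse spectral gap,

$$\tau=\sup_f\frac{\mathbf{Var}(f)}{\mathcal E(f)},\qquad \mathcal E(f)=\frac12\sum_{\{i,j\}}w_{ij}\sum_{a,b}C_{ij}(a,b)\,\mathbf E\big[(f^{ab}-f^{ba})^2\big].\tag{6}$$

Here $f^{ab}$ is $f$ evaluated with $\sigma_i=a$ and $\sigma_j=b$, and $f$ does not depend on the slots at $u=0$.

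### B. Reduction to one replica

A *layered* network has levels $k=0,\dots,n$ running from $u=0$ to $u=1$. Level $k$ contains $N_k$ slots at a common temperature, with $N_0\ge\dots\ge N_n\ge1$. Each slot of level $k$ is joined to each slot of level $k-1$ with rate $1/N_{k-1}$. A slot of level $k$ thus makes attempts toward the hot side at rate 1 and toward the cold side at rate $N_{k+1}/N_k$, so Eq. (5) holds. The ladder is the case $N_k=1$.

Let $\pi_k$ be the well distribution at level $k$, and write $C_k$ for $C_{ij}$ between levels $k$ and $k-1$. For a function $\phi$ of one well index, let $V_k(\phi)$ be its variance under $\pi_k$, and let

$$S_k(\phi)=\tfrac12\sum_{a,b}C_k(a,b)[\phi(a)-\phi(b)]^2.$$

Restricting Eq. (6) to sums $f=\sum_k\sum_{i\in k}\phi_k(\sigma_i)$ gives the one-replica time

$$\tau_1=\sup_{\phi:\ \phi_0=0}\ \frac{\sum_{k\ge1}N_kV_k(\phi_k)}{\sum_{k\ge1}N_kS_k(\phi_k-\phi_{k-1})}.\tag{7}$$

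Define

$$\kappa=\prod_{k=1}^n\kappa_k,\qquad \kappa_k=\sum_a\frac{\pi_{k-1}(a)^2}{\pi_k(a)}\ge1.\tag{8}$$

For each $k$, take the ratio of the largest to the smallest value of $C_k(a,b)/[\pi_{k-1}(a)\pi_{k-1}(b)]$ over $a\ne b$. Let $\xi$ be the largest of these ratios. For two wells, $\xi=1$. We now prove that

$$\tau_1\le\tau\le\xi\,\kappa\,\tau_1.\tag{9}$$

The first inequality is immediate. For the second, take any $f$ and let $f_k$ be its average over all slots in levels below $k$. For a slot $i$ in level $k$, let $\Phi_i$ be $f_k$ regarded as a function of $\sigma_i$, with the other wells frozen. The differences $f_k-f_{k+1}$ are orthogonal. Applying the Efron–Stein inequality within each level gives

$$\mathbf{Var}(f)\le\sum_{k\ge1}\sum_{i\in k}\mathbf E\,V_k(\Phi_i).\tag{10}$$

Fix $i$ in level $k$ and $j$ in level $k-1$. Let $g(a,b)$ be $f_{k-1}$ with $\sigma_i=a$ and $\sigma_j=b$, averaged over the other slots of level $k-1$. Put $Y(a,b)=g(a,b)-g(b,a)$. Then $\Phi_i=\Theta+\Psi$, where

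$$\Theta(a)=\sum_b\pi_{k-1}(b)\,g(b,a),\qquad \Psi(a)=\sum_b\pi_{k-1}(b)\,Y(a,b).$$

The function $\Theta$ is an average of $\Phi_j$ in which $\sigma_i$ is reweighted by $\pi_{k-1}/\pi_k$. This weight has mean square $\kappa_k$. By the Cauchy–Schwarz inequality, every nonnegative quadratic form $Q$ satisfies

$$\mathbf E\,Q(\Theta)\le\kappa_k\,\mathbf E\,Q(\Phi_j).\tag{11}$$

Since $Y$ is antisymmetric, $Y(a,b)-\Psi(a)+\Psi(b)$ has zero $\pi_{k-1}$ average in each argument. Hence $\Psi(a)-\Psi(b)$ is an orthogonal projection of $Y$ in $L^2(\pi_{k-1}\times\pi_{k-1})$. The definition of $\xi$ and Jensen's inequality then give

$$\mathbf E\,S_k(\Psi)\le\frac\xi2\sum_{a,b}C_k(a,b)\,\mathbf E\big[(f^{ab}-f^{ba})^2\big].\tag{12}$$

It remains to choose the quadratic forms. Set $Q_0=0$ and

$$Q_k(\phi)=\inf\sum_{l=1}^kN_l\big[S_l(\phi_l-\phi_{l-1})-V_l(\phi_l)/\tau_1\big],$$

where the infimum is over sequences with $\phi_0=0$ and $\phi_k=\phi$. Continuing such a sequence by $\phi_l=\phi$ for $l>k$ adds only nonpositive terms, and the completed sum is nonnegative by Eq. (7). Thus $Q_k$ is a nonnegative quadratic form. Its definition implies

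$$Q_k(\Phi_i)+N_kV_k(\Phi_i)/\tau_1\le Q_{k-1}(\Theta)+N_kS_k(\Psi).$$

For $k=1$ this holds because $\Theta$ is constant.

Take expectations, average over $i$ and $j$, and use Eqs. (11) and (12). With $q_k=N_k^{-1}\sum_{i\in k}\mathbf E\,Q_k(\Phi_i)$ we obtain

$$q_k+\frac1{\tau_1}\sum_{i\in k}\mathbf E\,V_k(\Phi_i)\le\kappa_kq_{k-1}+\xi\,\mathcal E_k(f),$$

where $\mathcal E_k$ is the part of $\mathcal E$ between levels $k-1$ and $k$. Multiply by $\prod_{l>k}\kappa_l$, which lies in $[1,\kappa]$, and sum over $k$. The $q_k$ telescope, with $q_0=0$ and $q_n\ge0$. Equation (10) gives $\mathbf{Var}(f)\le\xi\kappa\tau_1\mathcal E(f)$, which proves Eq. (9).

The factor $\kappa$ involves only the well weights. It can be close to one even when the energy distributions at neighboring temperatures overlap poorly.

## III. DOUBLE WELL POTENTIAL

In the model of Ref. [4], well $\sigma\in\{0,1\}$ has $\beta F_\sigma=-\frac12(\beta-\beta_c)^2(K+H\sigma)$. Its energy is normal, with mean $-(\beta-\beta_c)(K+H\sigma)$ and variance $K+H\sigma$. The probability of the deep well, $\sigma=1$, and the variance of $\sigma$ are

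$$c(u)=\frac1{1+e^{-\delta u^2}},\qquad v(u)=c(1-c).\tag{13}$$

We will use the relations

$$\tfrac14e^{-\delta u^2}\le v\le e^{-\delta u^2},\qquad c'=2\delta uv\le\sqrt\delta,\qquad -(\ln v)'=2\delta u\tanh(\delta u^2/2).$$

### A. Exchange rates

Take two slots with $u_i\ge u_j$, and put $h=L(u_i-u_j)$ and $\epsilon=\delta(u_i^2-u_j^2)$. The two arrangements of one shallow and one deep replica have probabilities $p_{01}=(1-c_i)c_j$ and $p_{10}=c_i(1-c_j)$. These satisfy $p_{01}p_{10}=v_iv_j$ and $p_{10}/p_{01}=e^\epsilon$.

Let $P$ and $P'$ be the joint densities of the shallow and deep energies in the two arrangements. They are normal with equal covariance, and their means are $\sqrt2h$ standard deviations apart. Equation (4) gives

$$C_{ij}\equiv C_{ij}(0,1)=\int\min(p_{01}P,\,p_{10}P')=\sqrt{v_iv_j}\;e^{-h^2/4}\,\big\langle e^{-|\epsilon+\sqrt2hZ|/2}\big\rangle,$$

where the bracket averages over a standard normal variable $Z$. The last step uses $\min(x,y)=\sqrt{xy}\,e^{-|\ln(x/y)|/2}$.

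As a function of $\epsilon$, the bracket is a convolution of two even unimodal functions. It is therefore largest at $\epsilon=0$, where $e^{-h^2/4}\langle\cdot\rangle=W(h)$. The triangle inequality gives a lower bound, so

$$p_{01}W(h)=e^{-\epsilon/2}\sqrt{v_iv_j}\,W(h)\le C_{ij}\le\sqrt{v_iv_j}\,W(h).\tag{14}$$

For a layered network with levels at $u_k=k/n$, Eq. (7) becomes

$$\tau_1=\sup_{\phi_0=0}\frac{\sum_kN_kv_k\phi_k^2}{\sum_kN_kC_k(\phi_k-\phi_{k-1})^2},\tag{15}$$

where the $\phi_k$ are now numbers. Also $\kappa_k=1+(c_k-c_{k-1})^2/v_k$, and $v$ changes by at most a factor $e^{2\delta/n}$ per step. The Cauchy–Schwarz inequality on each step gives

$$\ln\kappa\le\frac{e^{2\delta/n}}{n}\int_0^1\frac{c'^2}{v}\,du\le e^{2\delta/n}\,\frac{\sqrt{\pi\delta}}{n}.\tag{16}$$

The deep replicas form an exclusion process with reservoirs. Copies driven by the same clocks therefore preserve the slotwise ordering of configurations [21].

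This shows that $\tau$ is the decay time of the observable measured in Ref. [4], the fraction of deep replicas. Increasing functions span all functions and stay increasing under the dynamics, so some slowest eigenfunction is increasing. In a product measure, a nonconstant increasing function has strictly positive covariance with $\sum_i\sigma_i$.

### B. The standard ladder

Let $N_k=1$ and $n\gg1+\delta$, and define

$$\Lambda(\delta)=\min_{\phi(0)=0}\frac{\int_0^1v\,\phi'^2\,du}{\int_0^1v\,\phi^2\,du}.\tag{17}$$

Clearly $\Lambda(0)=\pi^2/4$. In the variable $\sqrt\delta\,u$ the weight does not depend on $\delta$, and a trial function can be continued by a constant to a longer interval. Hence $\Lambda(\delta)/\delta$ is nonincreasing, and $\Lambda=O(1+\delta)$. The Gaussian Poincaré inequality, applied to the odd extension of the continued function, gives $\Lambda\ge\delta/2$. Thus $\Lambda(\delta)/\delta$ tends to a constant $\Lambda_\infty\ge1/2$.

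By Eqs. (9) and (14)–(16),

$$\tau=\frac{T}{W(L/n)}\left[1+O\!\left(\frac{1+\delta}n\right)\right],\qquad T=\sup_{\phi_0=0}\frac{\sum v_k\phi_k^2}{\sum v_k(\phi_k-\phi_{k-1})^2}.$$

To compare $T$ with Eq. (17), replace $v$ by the step function equal to $v_k$ on $(u_{k-1},u_k]$. This changes $\Lambda$ by a factor $e^{O(\delta/n)}$. Let $\|\cdot\|$ be the norm with this step weight, and let $\bar\phi$ be the step function with values $\phi_k=\phi(u_k)$. Then

$$\|\phi-\bar\phi\|\le\frac{\|\phi'\|}n,\qquad \|\bar\phi\|^2=\frac1n\sum v_k\phi_k^2,\qquad \|\phi'\|^2\ge n\sum v_k(\phi_k-\phi_{k-1})^2.$$

The last relation is an equality for piecewise linear $\phi$. It follows that $\sqrt T$ is within 1 of $n\Lambda^{-1/2}e^{O(\delta/n)}$, which proves Eq. (3).

For fixed $H$ and large $K$, Eq. (3) is minimized at $n\simeq L/h_*$. The optimal number of replicas is thus independent of $H$ to leading order, as observed numerically in Ref. [4]. The minimum is $\tau\simeq L^2/[D\Lambda(\delta)]$, with the limiting forms

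$$\tau\simeq\frac{4L^2}{\pi^2D}\quad(H=0),\qquad \tau\simeq\frac{2}{D\Lambda_\infty}\,\frac KH\quad(1\ll\delta\ll L).\tag{18}$$

The ballistic argument fails because the bias vanishes at $\beta_c$. The wells are nearly degenerate over the hottest $n/\sqrt\delta$ levels, and replicas must diffuse across this layer. The asymmetric simulations of Ref. [4] had $\delta=40$ or $80$ and at most about 20 temperature steps, outside the range of Eq. (3). At larger $K$ the fitted exponents must approach 1 rather than $1/2$.

### C. The pyramid

We now prove the upper bound in Eq. (1). The idea is to add hot replicas so that $N_kv_k$ decays exponentially along the whole network. This gives a drift toward $\beta_c$ even for degenerate wells.

Assume Eq. (2). Take evenly spaced levels with $n=\lceil L/h_*\rceil$. Put $G'=G-2\ln G$ and $s'=s(G',\delta)$, and choose

$$N_k=\Big\lceil G\exp\int_{k/n}^1\max(s'-2\delta u,\,0)\,du\Big\rceil.\tag{19}$$

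In both cases of Eq. (1), the integral from 0 to 1 equals $G'$. For large $L$ the number of slots is therefore at most $(n+1)\,2Ge^{G'}\le2R/G\le R$.

Since $1-\tanh(x/2)\le2e^{-x}$, we have $-(\ln v)'\ge2\delta u-2\sqrt\delta$. The quantities $\mu_k=N_kv_k$ thus satisfy

$$\frac{\mu_k}{\mu_l}\le\Big(1+\frac1G\Big)e^{-\nu(k-l)}\quad(l\le k),\qquad \nu=\frac{s'-2\sqrt\delta}{n}.\tag{20}$$

Now $s'/s\to1$ and $s\ge2\sqrt{G\delta}$, so $\nu=[1+o(1)]\,s/n$. By Eq. (2), $\nu\to0$.

Writing $\phi_k$ as the sum of its increments gives

$$\sqrt{\mu_k}\,|\phi_k|\le\sqrt{1+1/G}\ \sum_{l\le k}e^{-\nu(k-l)/2}\sqrt{\mu_l}\,|\phi_l-\phi_{l-1}|.$$

Young's inequality for convolutions then yields

$$\sum_k\mu_k\phi_k^2\le\frac{1+1/G}{(1-e^{-\nu/2})^2}\sum_k\mu_k(\phi_k-\phi_{k-1})^2.\tag{21}$$

By Eq. (14),

$$C_k\ge\frac{c_{k-1}}{c_k}\,v_kW(L/n)\ge\Big(1-\frac{2\sqrt\delta}n\Big)v_kW(L/n),$$

and by Eq. (16), $\kappa\to1$. Inserting these estimates in Eqs. (9) and (15), we find

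$$\tau\le[1+o(1)]\,\frac{4n^2}{W(L/n)\,s^2}=[1+o(1)]\,\frac{4L^2}{Ds^2}.$$

For degenerate wells, the pyramid is faster than the best evenly spaced ladder by the unbounded factor $(G/\pi)^2$.

### D. No network is faster

Consider any network with at most $R$ slots that obeys Eq. (5). It need not be layered. Inserting $f=\sum_i\phi_i\sigma_i$ in Eq. (6) gives

$$\sum_iv_i\phi_i^2\le\tau\sum_{\{i,j\}}w_{ij}C_{ij}(\phi_i-\phi_j)^2\tag{22}$$

whenever $\phi_i=0$ at $u_i=0$. We show that a small $\tau$ would force a wide gap in the set of temperatures, and that such a gap makes $\tau$ large.

Define

$$\omega(\theta)=\sup_h\,4\sinh^2(\theta h/2)\,W(h).$$

Since $W(h)\le e^{-h^2/4}$, we have $\omega(\theta)=[1+o(1)]D\theta^2$ as $\theta\to0$. Fix $0<\eta<1$ and put $\theta=(1+\eta)s/(2L)$, which tends to zero. Suppose that

$$\tau\,\omega(\theta)\le(1-\eta)^2.\tag{23}$$

Take $\phi_i=e^{\theta Lu_i}-1$, and let $\psi_i=\sqrt{v_i}\,e^{\theta Lu_i}$, with Euclidean norm $|\psi|$. By Eqs. (14) and (5), the right side of Eq. (22) is at most

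$$\tau\,\omega(\theta)\sum_{\{i,j\}}w_{ij}\psi_i\psi_j\le(1-\eta)^2|\psi|^2.$$

Since $v_i\le1/4$, the triangle inequality gives $|\psi|\le(1-\eta)|\psi|+\sqrt R/2$. Hence $|\psi|^2\le R/(4\eta^2)$.

Let $u_*=\min(1,\sqrt{G/\delta})$, so that $su_*=G+\delta u_*^2$. Each slot in the interval $I=[(1-\eta/3)u_*,\,u_*]$ has

$$\psi_i^2\ge\tfrac14e^{-\delta u_*^2+(1+\eta/3)su_*}\ge\tfrac14e^{(1+\eta/3)G}.$$

The number of slots in $I$ is therefore $M\le\eta^{-2}Le^{-\eta G/3}$. So $I$ contains an open interval with no slots, of width $d/L$, where

$$d\ge\frac{\eta Lu_*}{3(M+1)}.$$

Because $u_*\ge(1+\delta)^{-1/2}$, Eq. (2) implies $d\gg\ln L$.

Now take $\phi_i=1$ on the cold side of this gap, which contains the slot at $u=1$, and $\phi_i=0$ on the hot side. For a pair across the gap with cold slot $i$, we have $h\ge d$ and $v_j/v_i\le e^{2\delta h/L}\le e^{2h}$. Equation (14) gives

$$C_{ij}\le v_ie^{h-h^2/4}\le v_ie^{-d^2/8}.$$

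Equations (22) and (5) then give $\tau\ge\frac12e^{d^2/8}\gg L^2$, which contradicts Eq. (23).

Thus Eq. (23) fails for large $L$, and every network has

$$\tau\ge[1-o(1)]\Big(\frac{1-\eta}{1+\eta}\Big)^2\frac{4L^2}{Ds^2}.$$

Since $\eta$ is arbitrary, Eq. (1) is proved. In particular, at fixed $H$ no choice of temperatures restores the ballistic law with polynomially many replicas. An autocorrelation time of order $\sqrt K$ requires $\ln R$ to be at least of order $K^{1/4}$, and this order suffices.

### E. Approach to equilibrium

Let $t_{\rm eq}$ be the time after which the joint distribution of the wells is within total variation distance $1/4$ of equilibrium, for every initial state. Fix $H$, and let $R=K^\alpha$ with $\alpha>1/2$. We show that

$$\min_{\rm networks}t_{\rm eq}=\Theta(K/\ln K).\tag{24}$$

The constants $A_1,A_2,\dots$ below are positive and independent of $K$.

Per attempt, the net flow of deep replicas from $j$ to $i$ is

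$$r_{ji}\sigma_j(1-\sigma_i)-r_{ij}\sigma_i(1-\sigma_j),$$

with $\sigma_j$ replaced by $1/2$ if $u_j=0$. The two acceptance probabilities $r$ are $C_{ij}/p_{01}$ and $C_{ij}/p_{10}$. The derivatives of the flow with respect to $\sigma_j$ and $-\sigma_i$ lie between them. Suppose two ordered random configurations have mean differences $z_i\ge0$. By Eq. (14), their mean flows differ by

$$r'z_j-r''z_i,\qquad e^{-\epsilon}W(h)\le r',r''\le e^{\epsilon}W(h),\tag{25}$$

where $r'$ and $r''$ may depend on the pair and on time.

*Upper bound.* On the pyramid, couple the all-deep and all-shallow initial states. Every other state stays between them, so the distance to equilibrium is at most $\sum_iz_i$.

Put $d_k=e^{-\nu k/2}/N_k$ and $\phi_k=\sum_{l=1}^kd_l$. Equation (20) gives $\phi_k\le A_1d_k/\nu$. Let $X=\sum_k\phi_k\sum_{i\in k}z_i$. By Eq. (25), the coefficient of $z_i$ in $dX/dt$, for $i$ in level $k$, is at most

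$$W(L/n)\,d_k\big(e^{2\delta/n-\nu/2}-e^{-2\delta/n}\big)\le-A_2\nu^2\phi_k.$$

The last step uses $\delta/n\ll\nu\ll1$. Since $\phi_n/\phi_1\le nR$, we obtain

$$\sum_iz_i(t)\le nR^2e^{-A_2\nu^2t}.$$

As $\nu^2$ is of order $(\ln K)^2/K$, this gives $t_{\rm eq}=O(K/\ln K)$.

*Lower bound.* Start any network with all replicas shallow, and let $m_i(t)$ be the probability that slot $i$ is deep. Comparing with the identically zero configuration shows that the mean flow has the form of Eq. (25) with $z=m$. Put $\theta=\ln(RL)/L$, and let $\psi_i=e^{\theta Lu_i}m_i$ for the slots with $u_i>0$.

A pair with $u_i\ge u_j>0$ contributes to $\frac12\,d|\psi|^2/dt$ the rate $w_{ij}$ times

$$(r'e^{\theta h}+r''e^{-\theta h})\psi_i\psi_j-r''\psi_i^2-r'\psi_j^2\le2\sqrt{r'r''}\,[\cosh(\theta h+\epsilon)-1]\,\psi_i\psi_j.$$

For large $K$ we have $\epsilon\le\min(\delta,\theta h)$, so this is at most $e^\delta\omega(2\theta)\psi_i\psi_j$. A pair with $u_j=0$ contributes at most $w_{ij}e^{\delta+2\theta h}W(h)=O(w_{ij})$. Summing with Eq. (5) gives

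$$\frac{d}{dt}|\psi|^2\le A_3\big(\theta^2|\psi|^2+R\big).$$

Since $\psi(0)=0$, a slot at $u=1$ satisfies

$$m_i(t)^2\le A_3Rt\,e^{A_3\theta^2t}/(RL)^2.$$

This tends to zero for $t\le L^2/[4A_3\ln(RL)]$, because $R\ge L$. In equilibrium $m_i\ge1/2$. Even the coldest replica is therefore far from equilibrium until times of order $K/\ln K$, which proves Eq. (24).

## IV. OTHER LANDSCAPES

The speedup does not require two wells or normal energy distributions. Suppose every well weight obeys $|d\ln\pi(a)/du|\le B$ for a fixed $B$. Suppose also that, on $n+1$ evenly spaced levels, exchanges are accepted with probability at least $W_0$ for every pair of wells.

Then $C_k(a,b)\ge W_0e^{-B/n}\pi_{k-1}(a)\pi_{k-1}(b)$. Lowering $C_k$ to this value can only increase $\tau$, and it gives $\xi=1$ and $S_k\ge W_0e^{-2B/n}V_k$. We also have $V_k\le e^{B|k-l|/n}V_l$ and $\ln\kappa\le n(e^{B/n}-1)^2$.

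Take $N_k=\lceil Ge^{G(1-k/n)}\rceil$, where $G$ is now a parameter with $1\ll G\ll n$. The argument for Eq. (21), applied to the seminorms $\sqrt{V_k}$, gives

$$\tau\le[1+o(1)]\,\frac{4n^2}{W_0G^2},\tag{26}$$

uniformly in the number of wells.

Reference [4] also asked for the equilibration time when the two wells cross at a first-order transition. Shift the energies of well 1 by a constant, so that the free energy difference becomes $\delta u(u-2u_m)$ with $0<u_m<1/2$. The wells now cross at $u=2u_m$. For fixed $\delta$ and $n\to\infty$, the derivation of Eq. (3) applies with the new $v$, with $|\epsilon|$ in the exchange bounds, and with $\ln\kappa=O(1/n)$.

Let $J=\int_0^{2u_m}du/v$. The trial function $\phi(u)=\int_0^{\min(u,2u_m)}du'/v$ gives

$$1/\Lambda\ge[1-o(1)]\,J\int_{u_m}^1v\,du\qquad(\delta\to\infty).$$

Conversely, $v$ decreases on $[0,u_m]$ and on $[2u_m,1]$, so the Cauchy–Schwarz inequality gives

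$$1/\Lambda\le\int_0^1du\,v(u)\int_0^u\frac{du'}{v(u')}\le J\int_{u_m}^1v\,du+1.$$

For large $\delta$, $J\simeq\sqrt{\pi/\delta}\,e^{\delta u_m^2}$ and $\int_{u_m}^1v\,du\simeq1/(2\delta u_m)$. Taking $n\to\infty$ and then $\delta\to\infty$, the ladder has

$$\tau\simeq\frac{n^2}{W(L/n)}\,\frac{\sqrt\pi}{2u_m\delta^{3/2}}\;e^{\delta u_m^2}.\tag{27}$$

The exponent is the largest free energy difference between the wells on the hot side of the crossing. It does not involve the barrier that separates them. This order of limits describes a weak transition, whose latent heat is small compared with the energy fluctuations.

## V. DISCUSSION

For the double well, an equilibration time linear in the barrier height is a property of the standard ladder, and no fixed asymmetry removes it. Adding hot replicas does remove it, without changing the exchange rule or the equilibrium distribution. Equation (1) gives the price exactly. The optimal pyramid keeps the usual temperature spacing and adds replicas only where the bias between the wells is too weak.

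The gain is in sweeps, that is, in parallel time, which is the quantity optimized in Ref. [4]. The total work increases. Population annealing needs only of order $\sqrt K$ temperature steps [5], but it copies and discards replicas and is biased at finite population size. Our lower bounds cover pair exchanges attempted at fixed rates, and we make no optimality claim about resampling or non-reversible schedules. All results assume fast equilibration within each well, as in Ref. [4].

Finally, Ref. [4] suggested that slowly equilibrating, nearly degenerate samples may bias measurements of the spin glass overlap. Equation (3) confirms that degenerate wells are slower than strongly asymmetric ones. The ratio of their autocorrelation times is $\Lambda(\delta)/\Lambda(0)$, which grows linearly with the free energy difference and, for $\delta\ll L$, does not depend on the barrier. Whether this scaling carries over to spin glasses remains open.
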